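\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{On the size and strength of irresolvable products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a space we mean a crowded $T_0$-space.

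We show that for every $1\le n<\omega$ the existence of an irresolvable product of $n+1$ spaces is equiconsistent with the existence of $n$ measurable cardinals. Having such products for all $n$ is equiconsistent with infinitely many measurable cardinals.

We also determine how small these products can be.
\begin{enumerate}[(i)]
\item In ZFC, an irresolvable product of $n+1$ spaces has cardinality at least $\aleph_{2n-1}$.

\smallskip

\item Modulo a huge cardinal, it is consistent that this bound is attained by 0-dimensional $T_2$-spaces for all $n$ at once.
\end{enumerate}
In particular, an irresolvable product of two spaces can have size $\aleph_1$. Under GCH the sharp bound is $\aleph_{2n}$. This answers two problems of Juh\'asz, Soukup and Szentmikl\'ossy and a question of Lipin.
\end{abstract}

\maketitle

\section{Introduction}

A crowded space is \emph{irresolvable} if it has no two disjoint dense subsets. Such spaces abound, but it is hard to get one as a product. Malykhin \cite{Ma} did so for two $T_1$-spaces, using a measurable cardinal. Be\v{s}lagi\'c and Levy \cite{BL} proved that the existence of an irresolvable product of two (0-dimensional $T_2$) crowded spaces is equiconsistent with a measurable cardinal. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} also obtained this, and they showed that $n$ measurable cardinals give the consistency of an irresolvable product of $n+1$ crowded 0-dimensional $T_2$-spaces. Their work leaves two questions about irresolvable products open, see Problems 2.16 and 2.11 of \cite{JSS}.

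\begin{enumerate}[(Q1)]
\item Are $n$ measurable cardinals needed for $n+1$ factors? For instance, are two needed for three factors?

\smallskip

\item How small can an irresolvable product be?
\end{enumerate}

The examples of \cite{JSS} all lie above the first weakly inaccessible cardinal. On the other side, Malykhin's observations in \cite{Ma} give the lower bound $\aleph_n$ for $n+1$ factors, and $\aleph_{2n}$ under GCH. Lipin \cite{Li1,Li2} has recently proved several resolvability theorems for products of small spaces. In \cite{Li2} he records (Q2) as open, and asks whether ZFC proves that $X\times Y$ is resolvable if $X,Y$ are regular, $|X|=\Delta(X)=\omega_1$ and $|Y|=\Delta(Y)=\omega$.

We answer these questions by the following results, in which $1\le n<\omega$ and all spaces are crowded and $T_0$.

\begin{enumerate}
\item If there is an irresolvable product of $n+1$ spaces, then there is an inner model with $n$ measurable cardinals. So all the upper bounds on consistency strength that \cite{JSS} gives for irresolvable products are exact.

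\smallskip

\item Every irresolvable product of $n+1$ spaces has size at least $\aleph_{2n-1}$.

\smallskip

\item The existence of an irresolvable product of size $\aleph_1$, even with two 0-dimensional $T_2$ factors, is equiconsistent with the existence of a Baire irresolvable space of size $\aleph_1$. The latter is consistent modulo infinitely many Woodin cardinals.

\smallskip

\item Modulo a huge cardinal, it is consistent to have 0-dimensional $T_2$-spaces $X_0,X_1,X_2,\dots$ of sizes $\aleph_0,\aleph_1,\aleph_3,\aleph_5,\dots$ all of whose finite products are irresolvable. The same holds for the sizes $\aleph_0,\aleph_2,\aleph_4,\dots$ together with GCH.
\end{enumerate}

The main new tool is a preservation theorem: a set that carries a Baire irresolvable topology still carries one after any finite support iteration of Mathias--Prikry forcings. For (1) we rely on core model theory, and for (4) on the dense ideals of Eskew and Hayut \cite{EH}.

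\section{Necessary conditions for irresolvability}

From now on all spaces are non-empty, crowded and $T_0$. A space is \emph{OHI} if each of its non-empty open subspaces is irresolvable, and it is \emph{neat} if all its non-empty open sets have the same size. Every space has a neat open subspace, and it is well known that every irresolvable space has an open OHI subspace. We write $\NN(X)$ for the ideal of nowhere dense subsets of $X$ and $\add(X)$ for its additivity, which is a regular cardinal.

Ideals are assumed to be proper and to contain all finite sets. Once an ideal $I$ is fixed, its members are called \emph{null} and all other sets \emph{positive}. We write $f\le^* g$ if $f\le g$ holds off a null set.

\begin{definition}
A topology on $X$ \emph{represents} the ideal $I$ if $I$ consists precisely of the sets with empty interior.
\end{definition}

In an OHI space a set with empty interior is nowhere dense, since otherwise it and its complement would both be dense in some non-empty open set. So the topology of an OHI space $X$ represents $\NN(X)$, and $X$ is Baire iff $\add(X)>\omega$. Conversely, a topology $\tau$ that represents an ideal $I$ is crowded and OHI, and $I$ is its nowhere dense ideal. In this case the sets $U\setm N$ with $U\in\tau$ and $N\in I$ form a base for a $T_1$ topology that also represents $I$, and in which all null sets are closed.

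Following \cite{JSS}, we let $MR(X)$ be the set of those infinite cardinals $\kappa$ for which $X$ is the union of an increasing $\kappa$-sequence of sets with empty interior. Equivalently, there is a \emph{rank function} $rk:X\to\kappa$ that is unbounded on every non-empty open set. By Theorem 2.3 of \cite{JSS}, $X\times Y$ is resolvable whenever $MR(X)\cap MR(Y)\neq\emptyset$. This lets us put irresolvable products into a convenient form.

\begin{lemma}\label{lm:nf}
If $X_0\times\dots\times X_n$ is irresolvable, then there are neat open OHI subspaces $U_i\subs X_i$ such that, with $\kappa_i=\add(U_i)$ and $\lambda_i=|U_i|$,
\begin{enumerate}
\item $\kappa_i\le\lambda_i$ and $\kappa_i,\lambda_i\in MR(U_i)$;
\item for $i\ne k$ the product $U_i\times U_k$ is irresolvable, and hence $MR(U_i)\cap MR(U_k)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose neat open $U_i$ such that $U_0\times\dots\times U_n$ is OHI. All subproducts are then OHI as well, and this persists if the $U_i$ are shrunk. So (2) holds.

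Some union of $\add(U_i)$ many nowhere dense subsets of $U_i$ has non-empty interior. Replace $U_i$ by this interior. The additivity does not change, and the partial unions now witness $\kappa_i\in MR(U_i)$. Neatness gives $\lambda_i\in MR(U_i)$, and $\kappa_i\le\lambda_i$ because points are nowhere dense.
\end{proof}

To answer (Q1) we use the following facts about Mitchell's core model $K$ for sequences of measures, see \cite{Mi} or Chapter 7 of \cite{Ze}. Assume that no inner model has infinitely many measurable cardinals. Then $K$ is the same in $V$ and in every set generic extension $V[H]$. Moreover, in $V[H]$ every non-trivial elementary embedding of $K$ into a transitive class is the map of an iteration of $K$ by its measures. In particular, its critical point is measurable in $K$.

\begin{theorem}\label{tm:inner}
If there is an irresolvable product of $n+1$ spaces, then there is an inner model with $n$ measurable cardinals. If such a product exists for every $n<\omega$, then there is an inner model with infinitely many measurable cardinals.
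\end{theorem}

\begin{proof}
We may assume that no inner model has infinitely many measurable cardinals. The cardinals $\kappa_0,\dots,\kappa_n$ of Lemma \ref{lm:nf} are distinct, so at least $n$ of them are uncountable. Thus both statements follow if we show that $\kappa$ is measurable in $K$ whenever $X$ is OHI and $\omega<\kappa=\add(X)\in MR(X)$. We use a generic ultrapower, in the spirit of \cite{JP} and \cite{KST}.

Let $H$ be generic for the poset of non-empty open subsets of $X$. As $X$ is OHI, $H$ generates an ultrafilter on $\mathcal P(X)^V$. The corresponding ultrapower of $V$ is well-founded. Indeed, suppose that $W$ forces $\langle[\dot f_m]:m<\omega\rangle$ to be a decreasing sequence of ordinals of the ultrapower. Take a maximal disjoint family of open subsets of $W$ deciding $\dot f_m$, and glue the decided functions together. This gives an ordinal valued $f_m\in V$ with $W\Vdash[\dot f_m]=[f_m]$. Each set $\{x\in W:f_{m+1}(x)\ge f_m(x)\}$ has empty interior. Since $\kappa>\omega$, some $x\in W$ is in none of these sets, which is absurd.

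So we have an elementary $j:V\to M$ in $V[H]$ with $M$ transitive. A function from $X$ to an ordinal below $\kappa$ is constant on densely many open sets, hence $j$ is the identity below $\kappa$. A rank function $rk:X\to\kappa$ satisfies $\kappa\le[rk]<j(\kappa)$. Therefore $j\restriction K$ has critical point $\kappa$, and $\kappa$ is measurable in $K$.
\end{proof}

The converse implications are Corollary 2.15 of \cite{JSS}, so we obtain the following.

\begin{corollary}\label{co:econ}
For $1\le n<\omega$, the existence of $n$ measurable cardinals is equiconsistent with the existence of $n+1$ spaces, or of $n+1$ 0-dimensional $T_2$-spaces, with irresolvable product. The existence of infinitely many measurable cardinals is equiconsistent with the existence of an $\omega$-sequence of spaces, or of 0-dimensional $T_2$-spaces, all of whose finite products are irresolvable.
\end{corollary}

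We turn to (Q2). The next lemma is a form of the familiar minimal function argument for saturated ideals. It will be needed both for the lower bound and for the examples.

\begin{lemma}\label{lm:sup}
Let $X$ be a Baire OHI space, $\delta$ an ordinal, and $F$ a family of functions from $X$ to $\delta+1$. There is $f:X\to\delta+1$ such that, with respect to $\NN(X)$,
\begin{enumerate}[(i)]
\item $h\le^*f$ for all $h\in F$;
\item if $g<f$ on a positive set $A$, then there is $h\in F$ such that $g<h$ on a positive subset of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $g$ a \emph{bound} on the open set $U$ if $\{x\in U:g(x)<h(x)\}$ is null for every $h\in F$. We define bounds $f_0\ge f_1\ge\dots$ on $X$, starting with $f_0\equiv\delta$. Given $f_m$, let $\mathcal W_m$ be a maximal disjoint family of non-empty open sets $U$ that have a bound $g_U$ with $g_U<f_m$ everywhere on $U$. Let $f_{m+1}$ agree with $g_U$ on each $U\in\mathcal W_m$, and with $f_m$ elsewhere. This is again a bound, because a non-empty open set on which $f_{m+1}<h\in F$ could neither meet nor miss $\bigcup\mathcal W_m$.

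Put $f(x)=\min_m f_m(x)$. Since $\NN(X)$ is $\sigma$-complete, (i) holds. If $g$ and $A$ violate (ii), then $g$ is a bound on $\inte(A)$. By $\sigma$-completeness again, there are $m$ and a non-empty open $U\subs A$ with $f_m=f_{m+1}$ on $U$. Then $U$ misses $\bigcup\mathcal W_m$ and $g<f\le f_m$ on $U$, contradicting the maximality of $\mathcal W_m$.
\end{proof}

We can now show that a factor $X$ may also exclude a cardinal above $|X|$ from the sets $MR$ of the other factors. No assumption on cardinal arithmetic is needed.

\begin{theorem}\label{tm:succ}
Let $\kappa$ be an uncountable successor cardinal and $X$ an OHI space with $|X|=\add(X)=\kappa$. If $\kappa^+\in MR(Y)$, then $X\times Y$ is resolvable.
\end{theorem}

\begin{proof}
Write $\kappa=\mu^+$ and identify $X$ with $\kappa$. Bounded sets are then null. Choose $g_\xi:\kappa\to\kappa$ for $\xi<\kappa^+$ so that $\xi<\eta$ implies that $g_\xi$ is eventually below $g_\eta$.

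We first check that no $h:\kappa\to\kappa$ is pointwise above $\kappa^+$ many of the $g_\xi$. Otherwise, fix injections $e_\alpha:h(\alpha)+1\to\mu$. For each $\xi$ with $g_\xi\le h$, the map $\alpha\mapsto e_\alpha(g_\xi(\alpha))$ takes a constant value $\nu_\xi$ on some non-empty open set $U_\xi$. If $\xi\neq\eta$ and $\nu_\xi=\nu_\eta$, then $U_\xi\cap U_\eta$ is open and bounded, hence empty. So $\kappa$ has $\kappa^+$ disjoint non-empty subsets, a contradiction.

Let $C_\xi$ be the club of those $\beta<\kappa$ that are closed under $g_\xi$. If $A\subs C_\xi$ is unbounded, then $g_\xi(\alpha)<\min(A\setm(\alpha+1))$ for all $\alpha$. Consequently,
\begin{equation}\label{eq:clubs}
\text{no unbounded $A\subs\kappa$ is included in $\kappa^+$ many of the $C_\xi$.}
\end{equation}

Apply Lemma \ref{lm:sup} with $\delta=\kappa$ to the constant functions with values below $\kappa$, and let $f$ be the result. By (ii), $f(\alpha)\le\alpha$ off a null set, so we may assume $f:X\to\kappa$. By (i), $f$ is unbounded on every positive set. Moreover, $f^{-1}[C]$ has null complement for every club $C\subs\kappa$. Otherwise $g(x)=\sup(C\cap f(x))<f(x)$ on a positive set. By (ii) there is then $\gamma<\kappa$ with $g<\gamma$ on a positive set, and there $f\le\min(C\setm\gamma)$, contradicting (i).

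Finally, take a rank function $rk:Y\to\kappa^+$ and put
$$D=\{\langle x,y\rangle: f(x)\in C_{rk(y)}\}.$$
For each $y$ the section $f^{-1}[C_{rk(y)}]$ is dense in $X$, so $D$ is dense. If $D$ included a non-empty open box $U\times U'$, then the unbounded set $f[U]$ would be included in $C_\xi$ for all $\xi\in rk[U']$, contrary to \eqref{eq:clubs}. So the complement of $D$ is dense too.
\end{proof}

\begin{theorem}\label{tm:lower}
For $n\ge1$, every irresolvable product of $n+1$ spaces has cardinality at least $\aleph_{2n-1}$.
\end{theorem}

\begin{proof}
Suppose that the product has size $\aleph_m$ with $m<\omega$, and take $U_i,\kappa_i,\lambda_i$ from Lemma \ref{lm:nf}. Define
$$T_i=\begin{cases}
\{\kappa_i,\lambda_i\}&\text{if }\kappa_i<\lambda_i,\\
\{\kappa_i,\kappa_i^+\}&\text{if }\kappa_i=\lambda_i>\omega,\\
\{\omega\}&\text{if }\kappa_i=\lambda_i=\omega.
\end{cases}$$
Every member of $T_i$ is in $MR(U_i)$, except for $\kappa_i^+$ in the second case. By Theorem \ref{tm:succ}, this $\kappa_i^+$ is not in $MR(U_k)$ for any $k\ne i$, and it differs from $\kappa_k^+$ because $\kappa_i\ne\kappa_k$. Hence the $T_i$ are pairwise disjoint subsets of $\{\aleph_0,\dots,\aleph_{m+1}\}$. At most one of them is a singleton, so $2n+1\le m+2$.
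\end{proof}

If $2^\lambda=\lambda^+$, then the product of neat spaces of sizes $\lambda$ and $\lambda^+$ is resolvable, see \cite{Ma} and \cite{Li1}. So under GCH the $\lambda_i$ are distinct and no two of them are consecutive. This gives the lower bound $\aleph_{2n}$ mentioned in the introduction.

\section{An irresolvable product of size $\omega_1$}

All our products will be shown to be irresolvable by the following variant of Malykhin's argument. Say that a family $\mathcal V$ of non-empty open sets \emph{supports} a family $\mathcal U$ if every member of $\mathcal U$ includes a member of $\mathcal V$.

\begin{lemma}\label{lm:prod}
Let $X$ be OHI and $Y$ irresolvable. Assume that every family of at most $|X|$ non-empty open subsets of $Y$ is supported by a family of size less than $\add(X)$. Then $X\times Y$ is irresolvable. In particular, this is so if $2^{|Y|}<\add(X)$.
\end{lemma}

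\begin{proof}
Let $X\times Y=Z_0\cup Z_1$. For each $x\in X$ there are $i_x<2$ and a non-empty open $O_x\subs Y$ with $\{x\}\times O_x\subs Z_{i_x}$. Let $\mathcal V$ support $\{O_x:x\in X\}$, with $|\mathcal V|<\add(X)$. The sets $\{x:i_x=i,\ O\subs O_x\}$, for $i<2$ and $O\in\mathcal V$, cover $X$. So one of them includes a non-empty open $U$, and then $U\times O\subs Z_i$.
\end{proof}

We shall see that $\mathfrak p=\mathfrak c=\omega_2$ yields a countable $Y$ that fits every Baire OHI space $X$ of size $\omega_1$. The difficulty is to force this cardinal arithmetic and still have such an $X$.

For a filter $\mathcal F$ on $\omega$ containing the cofinite sets, the Mathias--Prikry forcing $\mathbb M(\mathcal F)$ consists of the pairs $\langle s,A\rangle\in2^{<\omega}\times\mathcal F$. Here $\langle s',A'\rangle\le\langle s,A\rangle$ iff $s\subs s'$, $A'\subs A$, and $k\in A$ whenever $|s|\le k<|s'|$ and $s'(k)=1$. This forcing is $\sigma$-centered and adds a pseudo-intersection of $\mathcal F$. If $r\in 2^\omega$ is the generic real, then $\langle s,A\rangle$ is in the generic filter iff $s\subs r$ and $k\in A$ for all $k\ge|s|$ with $r(k)=1$.

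For an ideal $I$ of the ground model, $\overline I$ denotes the ideal it generates in a forcing extension. If $\kappa$ is regular, $I$ is $\kappa$-complete and the forcing is $\kappa$-cc, then $\overline I$ is $\kappa$-complete.

\begin{theorem}\label{tm:pres}
Let $X$ be a Baire OHI space and $I=\NN(X)$. After any finite support iteration of Mathias--Prikry forcings, $\overline I$ is represented by a topology on $X$. In particular, $X$ carries a Baire OHI topology in the extension.
\end{theorem}

\begin{proof}
We may assume that all null sets are closed. Let $\lambda$ be the length of the iteration and $\mathbb M(\dot{\mathcal F}_\xi)$ its $\xi$th iterand. Let $\BB_\xi$ be the complete Boolean algebra of the first $\xi$ steps, viewed as a complete subalgebra of $\BB=\BB_\lambda$. Thus $\BB_0=\{0,1\}$, and $\bigcup_{\xi<\delta}\BB_\xi$ is dense in $\BB_\delta$ for limit $\delta$.

By a \emph{$\xi$-name} we mean a $\BB_\xi$-name that is forced to be in $\dot{\mathcal F}_\xi$. For $s\in2^{<\omega}$ and a $\xi$-name $\dot A$, let $m_\xi(s,\dot A)\in\BB_{\xi+1}$ be the Boolean value of the statement that $\langle s,\dot A\rangle$ is in the $\xi$th generic filter. We use just two properties of these elements.
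\begin{enumerate}[(P1)]
\item The elements $b\wedge m_\xi(s,\dot A)$ with $0\ne b\in\BB_\xi$ are non-zero, and they are dense in $\BB_{\xi+1}$.
\item If $s,s'$ are incomparable, then $m_\xi(s,\dot A)\wedge m_\xi(s',\dot A')=0$. If $s\subs s'$ and $R=\{k:|s|\le k<|s'|,\ s'(k)=1\}$, then
$$m_\xi(s,\dot A)\wedge m_\xi(s',\dot A')=m_\xi(s',\dot A\cap\dot A')\wedge\bigwedge_{k\in R}\bv{k\in\dot A}.$$
\end{enumerate}

We work in the ground model with the complete algebra $\BB^X$, whose operations are pointwise. Its members serve as names for subsets of $X$. Call $b\in\BB^X$ \emph{positive} if its support $\{x:b(x)\ne0\}$ is positive. For $E\subs X$, let $b|E$ agree with $b$ on $E$ and vanish elsewhere. For $f:X\to\lambda+1$ put
$$\BB(f)=\{b\in\BB^X:b(x)\in\BB_{f(x)}\text{ for all }x\in X\},$$
a complete subalgebra of $\BB^X$. We call $\TT\subs\BB^X$ an \emph{$f$-system} if
\begin{enumerate}[(a)]
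\item $\TT$ is closed under finite meets and arbitrary joins, and contains the characteristic functions of all open subsets of $X$;
\item every non-zero member of $\TT$ is above a positive member of $\BB(f)$;
\item every positive member of $\BB(f)$ is above a non-zero member of $\TT$.
\end{enumerate}
This notion is not affected by changing $f$ on a null set. Also, (b) for $f$ implies (b) for any $f'\ge^*f$. We identify ordinals with constant functions. Our goal is a $\lambda$-system that contains all constant members of $\BB^X$.

\begin{claim}\label{cl:open}
If $\TT$ is an $f$-system and $b\in\BB(f)$, then $b|(X\setm N)\in\TT$ for some $N\in I$.
\end{claim}

Let $t$ be the join of all members of $\TT$ below $b$, and let $u$ be the join of all members of $\BB(f)$ below $t$. Then $t\in\TT$, $u\in\BB(f)$ and $u\le t\le b$. Suppose that $b-u$ is positive. By (c) and (b) there are $t'\in\TT$ and a positive $v\in\BB(f)$ with $v\le t'\le b-u$. But then $t'\le t$, so $v\le u$, a contradiction. Hence $t$ and $b$ agree off a null set $N$. As $X\setm N$ is open, the claim follows from (a).

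\begin{claim}\label{cl:step}
Let $\TT$ be an $f$-system and let $f<\lambda$ on $W\subs X$. Put $f'=f+1$ on $W$ and $f'=f$ elsewhere. Then $\TT$ extends to an $f'$-system $\TT'$. If, moreover, $f\equiv\xi$, $W=X$ and $\TT$ contains all constants from $\BB_\xi$, then $\TT'$ contains all constants from $\BB_{\xi+1}$.
\end{claim}

Consider sequences $\vec A=\langle\dot A_x:x\in W\rangle$ in which $\dot A_x$ is an $f(x)$-name. For $k<\omega$ and $s\in 2^{<\omega}$ define $a_k(\vec A)\in\BB(f)$ and $m(s,\vec A)\in\BB(f')$ by
$$a_k(\vec A)(x)=\bv{k\in\dot A_x},\qquad m(s,\vec A)(x)=m_{f(x)}(s,\dot A_x)\qquad(x\in W),$$
both being $0$ off $W$. Call $t\wedge m(s,\vec A)$ \emph{basic} if $t\in\TT$ vanishes off $W$ and $t\wedge a_k(\vec A)\in\TT$ for every $k$. Let $\TT'$ consist of all joins of basic elements and members of $\TT$.

The meet of a basic element and a member of $\TT$ is basic. Now let $t\wedge m(s,\vec A)$ and $t'\wedge m(s',\vec A')$ be basic. By (P2) their meet is $0$ unless, say, $s\subs s'$. In that case it equals $u\wedge m(s',\vec A\cap\vec A')$, where
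$$u=t\wedge t'\wedge\bigwedge_{k\in R}a_k(\vec A)\in\TT.$$
For every $k$ we have $u\wedge a_k(\vec A\cap\vec A')=u\wedge a_k(\vec A)\wedge a_k(\vec A')\in\TT$, so this meet is basic. Since meets distribute over joins, $\TT'$ satisfies (a).

It suffices to check (b) for a non-zero basic element $t\wedge m(s,\vec A)$. Take a positive $v\in\BB(f)$ below $t$. Then $v\wedge m(s,\vec A)\in\BB(f')$, and by (P1) it has the same support as $v$.

For (c), let $b\in\BB(f')$ be positive. If $b|(X\setm W)$ is positive, apply (c) for $\TT$ to it. Otherwise, for each $x\in W$ with $b(x)\ne0$ use (P1) to find $0\ne v(x)\in\BB_{f(x)}$, $s_x$ and $\dot A_x$ with
$$v(x)\wedge m_{f(x)}(s_x,\dot A_x)\le b(x).$$
For the remaining $x\in W$ choose any $f(x)$-name $\dot A_x$. As $I$ is $\sigma$-complete, $s_x$ has a constant value $s$ on a positive set $E$. By Claim \ref{cl:open} and $\sigma$-completeness, there is a single $N\in I$ such that $t=v|(E\setm N)$ and all the $a_k(\vec A)|(X\setm N)$ belong to $\TT$. Then $t\wedge m(s,\vec A)$ is basic, non-zero and below $b$.

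Under the additional assumptions of the claim, every constant function with value $b\wedge m_\xi(s,\dot A)$, $b\in\BB_\xi$, is basic. By (P1), every constant from $\BB_{\xi+1}$ is a join of these. This proves Claim \ref{cl:step}.

\begin{claim}\label{cl:lim}
Let $\delta\le\lambda$ and let $\{\TT_i:i\in J\}$ be a non-empty chain under inclusion, where $\TT_i$ is an $f_i$-system and $f_i\le\delta$. Then there are $f\le\delta$ and an $f$-system $\TT$ such that $f_i\le^*f$ and $\TT_i\subs\TT$ for all $i$.
\end{claim}

Let $f$ be given by Lemma \ref{lm:sup} for the family $\{f_i:i\in J\}$, and let $\TT$ consist of all joins of members of $\bigcup_i\TT_i$. Conditions (a) and (b) are clear. For (c), let $b\in\BB(f)$ have positive support $E$. If $f=0$ on a positive $E_0\subs E$, then $b|E_0$ lies in every $\BB(f_i)$ and we are done. Otherwise, for each $x\in E$ with $f(x)>0$ choose $g(x)<f(x)$ and $b'(x)\in\BB_{g(x)+1}$ with $0\ne b'(x)\le b(x)$. For limit $f(x)$ this is possible because the iteration has finite support. By Lemma \ref{lm:sup}(ii), there is $i$ such that $g<f_i$ on a positive set $E'$. Then $b'|E'$ is a positive member of $\BB(f_i)$, so it is above a non-zero member of $\TT_i$. This proves Claim \ref{cl:lim}.

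\medskip

We now define an increasing sequence $\langle\TT_\xi:\xi\le\lambda\rangle$, where $\TT_\xi$ is a $\xi$-system containing all constants from $\BB_\xi$. Let $\TT_0$ consist of the characteristic functions of the open sets. It is a $0$-system because the topology represents $I$. Successor steps are given by Claim \ref{cl:step}.

For limit $\delta$, consider the pairs $\langle\TT,f\rangle$ where $f\le\delta$ and $\TT$ is an $f$-system including all $\TT_\xi$ with $\xi<\delta$. Preorder them by $\subs$ in the first coordinate and $\le^*$ in the second. By Claim \ref{cl:lim}, such pairs exist and every chain of them has an upper bound. So there is a maximal pair $\langle\TT,f\rangle$. Claim \ref{cl:step}, applied to $W=\{x:f(x)<\delta\}$, shows that $W$ is null. Hence $\TT_\delta=\TT$ is a $\delta$-system. It contains the constants from $\BB_\delta$, as these are joins of earlier constants.

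Finally, let $G\subs\BB$ be generic and put $b^G=\{x:b(x)\in G\}$ for $b\in\BB^X$. The family $\{t^G:t\in\TT_\lambda\}$ contains $X$ and is closed under finite intersections, so it is a base for a topology on $X$. We show that this topology represents $\overline I$.

Suppose that $t\in\TT_\lambda$ and $t^G\subs N\in I$. By genericity, the complement $p$ of $\bigvee_{x\notin N}t(x)$ is in $G$. The meet of $t$ with the constant $p$ belongs to $\TT_\lambda$ and vanishes off $N$, so by (b) it is $0$. Thus $t^G=\emptyset$, and members of $\overline I$ have empty interior.

Conversely, every subset of $X$ in $V[G]$ has the form $b^G$ with $b\in\BB^X$. By Claim \ref{cl:open}, $b^G\setm N$ is open for some $N\in I$. So $b^G$ has non-empty interior unless it is in $\overline I$.

The last assertion follows because the iteration is ccc, so that $\overline I$ is $\sigma$-complete.
\end{proof}

Theorem \ref{tm:pres} says nothing about regularity, but if $\mathfrak p>\omega_1$ then this can be arranged afterwards. We use the classical fact that every $X\subs2^\omega$ with $|X|<\mathfrak p$ is a Q-set, i.e.\ each subset of $X$ is a relative $F_\sigma$, see \cite{Fr}. The passage to a lifting in the proof is standard, cf.\ \cite{KST}.

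\begin{lemma}\label{lm:reg}
If $\mathfrak p>\omega_1$ and there is a Baire OHI space of size $\omega_1$, then there is one that is 0-dimensional and $T_2$.
\end{lemma}

\begin{proof}
Let $X$ be such a space and $I=\NN(X)$. For $x\in X$ choose an ultrafilter $\mathcal U_x$ on $X$ that contains all neighbourhoods of $x$ and no null set. Then $\rho(A)=\{x:A\in\mathcal U_x\}$ defines a Boolean homomorphism of $\mathcal P(X)$ into itself that vanishes on $I$. The set $\rho(A)$ includes $\inte(A)$ and misses $\inte(X\setm A)$, so $A\triangle\rho(A)\in I$. It follows that $\rho(A)$ is either empty or positive.

Identify the set $X$ with a subset of $2^\omega$. Remove from $X$ the countably many null sets $(C\cap X)\triangle\rho(C\cap X)$, with $C$ clopen in $2^\omega$, and call the rest $X'$. The sets $\rho(A)\cap X'$ form a base for a 0-dimensional topology $\sigma$ on $X'$ whose non-empty open sets are positive. As $\sigma$ refines the topology inherited from $2^\omega$, it is $T_2$, and every subset of $X'$ is $F_\sigma$ in it.

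Consequently, every positive $A\subs X'$ includes a positive $\sigma$-closed set $F$. The set $(\rho(F)\cap X')\setm F$ is $\sigma$-open and null, hence empty. So $\rho(F)\cap X'$ is a non-empty $\sigma$-open subset of $A$. Thus $\sigma$ represents the $\sigma$-complete ideal $I\cap\mathcal P(X')$.
\end{proof}

Next comes the countable factor. It is a topological analogue of a $P_{\mathfrak c}$-point.

\begin{lemma}\label{lm:ctble}
If $\mathfrak p=\mathfrak c$, then there is a countable irresolvable 0-dimensional $T_2$-space in which every family of fewer than $\mathfrak c$ non-empty open sets is supported by a countable family.
\end{lemma}

\begin{proof}
Let $\mathcal P(\omega)=\{E_\alpha:\alpha<\mathfrak c\}$. We construct an increasing sequence $\langle\sigma_\alpha:\alpha<\mathfrak c\rangle$ of crowded, second countable, 0-dimensional $T_2$ topologies on $\omega$, starting with any such $\sigma_0$. If both $E_\alpha$ and $\omega\setm E_\alpha$ are $\sigma_\alpha$-dense, we adjoin them to $\sigma_\alpha$ to get $\sigma_{\alpha+1}$. Otherwise $\sigma_{\alpha+1}=\sigma_\alpha$. Either way, one of the two sets has non-empty $\sigma_{\alpha+1}$-interior.

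Let $\alpha$ be a limit. Choose a countable clopen base for each earlier topology, and let $\AAA$ be the algebra they generate. Then $|\AAA|<\mathfrak p$ and all non-empty members of $\AAA$ are infinite. For $m<\omega$ choose an infinite $S_m$ almost included in every $A\in\AAA$ that contains $m$. We may take the $S_m$ pairwise disjoint, with $m<\min S_m$. Declaring the members of $S_m$ to be the children of $m$ turns $\omega$ into a forest.

For each $A\in\AAA$ and each $m$, only finitely many edges from $m$ to its children have exactly one endpoint in $A$. Since $|\AAA|<\mathfrak p\le\mathfrak b$, after removing a suitable finite set from each $S_m$ we may assume that, for each $A\in\AAA$, only finitely many edges of the whole forest have exactly one endpoint in $A$.

Let $C_m$ consist of $m$ and its descendants, and let $\sigma_\alpha$ be generated by the sets $C_m$ and their complements. The infinite sets $C_m\setm\bigcup_{k\in F}C_k$, for finite $F\subs S_m$, form a neighbourhood base at $m$. If $m\in A\in\AAA$, then one of these neighbourhoods contains none of the exceptional edges for $A$. Being connected in the forest, it is included in $A$. So $\sigma_\alpha$ refines all earlier topologies and is as required.

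The topology with base $\bigcup_{\alpha<\mathfrak c}\sigma_\alpha$ is crowded, 0-dimensional, $T_2$ and irresolvable. As $\mathfrak c=\mathfrak p$ is regular, any family of fewer than $\mathfrak c$ non-empty open sets is supported by the countable base of a single $\sigma_\alpha$.
\end{proof}

\begin{theorem}\label{tm:w1}
Assume that $2^{\omega_1}=\omega_2$ and that there is a Baire irresolvable space of size $\omega_1$. Then some ccc forcing of size $\omega_2$ adds 0-dimensional $T_2$-spaces $X$ and $Y$ such that $|X|=\Delta(X)=\omega_1$, $|Y|=\omega$, and $X\times Y$ is irresolvable.
\end{theorem}

\begin{proof}
Passing to an open subspace, we have a Baire OHI space of size $\omega_1$. By the usual bookkeeping, a finite support iteration of Mathias--Prikry forcings of length $\omega_2$ forces $\mathfrak p=\mathfrak c=\omega_2$, and it has a dense subset of size $\omega_2$. By Theorem \ref{tm:pres} and Lemma \ref{lm:reg}, the extension has a 0-dimensional $T_2$ OHI space $X$ with $|X|=\add(X)=\omega_1$. Take $Y$ from Lemma \ref{lm:ctble} and apply Lemma \ref{lm:prod}.
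\end{proof}

\begin{corollary}\label{co:w1}
The following statements are equiconsistent.
\begin{enumerate}
\item There is a Baire irresolvable space of size $\omega_1$.
\item There are 0-dimensional $T_2$-spaces of sizes $\omega_1$ and $\omega$ with irresolvable product.
\item There is an irresolvable product of two spaces that has size $\omega_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We can force $2^{\omega_1}=\omega_2$ without adding subsets of $\omega_1$, so Theorem \ref{tm:w1} leads from (1) to (2). Clearly (2) implies (3). Under (3), one of $\kappa_0,\kappa_1$ in Lemma \ref{lm:nf} is uncountable, and the corresponding $U_i$ witnesses (1).
\end{proof}

Statement (1) is known to be consistent modulo large cardinals, see \cite{KST} and \cite{Sh}. It follows, for example, from the next standard lemma. We include its proof because the lemma is used again below. An ideal $I$ on $\kappa$ is \emph{$\kappa$-dense} if $\mathcal P(\kappa)/I$ has a dense subset of size $\kappa$.

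\begin{lemma}\label{lm:dense}
Let $I$ be a $\kappa$-complete $\kappa$-dense ideal on a regular $\kappa>\omega$. There is an algebra $\AAA\subs\mathcal P(\kappa)$ with $\AAA\cap I=\{\emptyset\}$ such that for every positive $E$ some non-empty $A\in\AAA$ has $A\setm E\in I$. Hence the topology with base $\{A\setm N:A\in\AAA,\ N\in I\}$ represents $I$.
\end{lemma}

\begin{proof}
Let $\{E_i:i<\kappa\}$ represent a dense set. We build a continuous increasing chain of algebras $\AAA_i$ of size less than $\kappa$ with $\AAA_i\cap I=\{\emptyset\}$, starting with $\{\emptyset,\kappa\}$. Given $\AAA_i$, the sets
$$P=\bigcup\{A\in\AAA_i:A\setm E_i\in I\},\qquad Q=\bigcup\{A\in\AAA_i:A\cap E_i\in I\}$$
are disjoint, and $E'=(E_i\cup P)\setm Q$ differs from $E_i$ by a null set. For $A\in\AAA_i$, each of $A\cap E'$ and $A\setm E'$ is empty if it is null. So we may let $\AAA_{i+1}$ be generated by $\AAA_i$ and $E'$. The union of the chain is as required.
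\end{proof}

Woodin \cite{Wo} proved that an $\omega_1$-dense $\sigma$-complete ideal on $\omega_1$ is consistent modulo infinitely many Woodin cardinals. Under this assumption, then, the answer to (Q2) is $\aleph_1$, and the answer to Lipin's question is negative.

Measurable cardinals would not suffice. The nowhere dense ideal of a Baire OHI space of size $\omega_1$ is $\sigma$-complete and $\omega_2$-saturated, and such an ideal on $\omega_1$ has the consistency strength of a Woodin cardinal, see \cite{JS}. We have not closed the remaining gap.

\begin{problem}
Is one Woodin cardinal enough for the consistency of the statements in Corollary \ref{co:w1}?
\end{problem}

\section{On products with more factors}

It remains to show that Theorem \ref{tm:lower} is sharp for every $n$. We start from the following result, in which $Col(\mu,\kappa)$ is the L\'evy collapse with conditions of size less than $\mu$. Normal ideals on $\kappa$ are understood to be $\kappa$-complete.

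\begin{theorem}[Eskew and Hayut \cite{EH}]\label{tm:EH}
Modulo a huge cardinal, it is consistent that GCH holds and for every regular $\mu$ there is a normal ideal $I$ on $\mu^+$ such that $\mathcal P(\mu^+)/I$ has a dense subset isomorphic to $Col(\mu,\mu^+)$.
\end{theorem}

The topologies that Lemma \ref{lm:dense} provides for these ideals need not be regular. To repair this we add an independent family and alter its members on null sets. This device goes back to Kunen's construction of maximal independent families \cite{Ku}; see also \cite{IS}. As usual, $Fn(S,2;\mu)$ is the set of partial functions from $S$ to $2$ of size less than $\mu$.

\begin{lemma}\label{lm:cohen}
Let $\mu=\mu^{<\mu}$ be uncountable, $\kappa=\mu^+$ and $2^\kappa=\kappa^+$. Let $I$ be a normal ideal on $\kappa$ such that $\mathcal P(\kappa)/I$ has a dense subset isomorphic to $Col(\mu,\kappa)$. Then $Fn(\kappa,2;\mu)$ forces that there is a 0-dimensional $T_2$ OHI space $X$ with $|X|=\add(X)=\kappa$.
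\end{lemma}

\begin{proof}
The ideal $I$ is $\kappa$-dense, so we may fix $\AAA$ as in Lemma \ref{lm:dense}. Put $L=\kappa^+\setm\kappa$. For $\xi<\kappa$ let $g_\xi:\kappa\to\kappa$ be constant with value $\xi$. For $\xi\in L$ let $g_\xi$ be the canonical function, i.e.\ $g_\xi(\alpha)$ is the order type of $b_\xi[\alpha]$ for a fixed bijection $b_\xi:\kappa\to\xi$. Any two of these functions differ off a null set.

The generic ultrapower by $I$ is well-founded, $g_\xi$ represents $\xi$ in it, and $j(\kappa)=\kappa^+$; these are standard facts about normal $\kappa^+$-saturated ideals on successor cardinals, see \cite{Fo}. Hence for every $f:\kappa\to\kappa$ and every positive $E$ there is $\xi<\kappa^+$ with $f=g_\xi$ on a positive subset of $E$. Since $Col(\mu,\kappa)$ is $\mu$-closed and $I$ is $\kappa$-complete, one positive subset of $E$ can be made to work for any given family of fewer than $\mu$ functions $f$.

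Let $\langle\langle N_\xi,F_\xi\rangle:\xi\in L\rangle$ list each pair $\langle N,F\rangle$ with $F\subs N\in I$ cofinally often. Let $c:\kappa\to2$ be the generic function. The forcing is $\mu$-closed and $\kappa$-cc, so $\overline I$ is $\kappa$-complete. For $\xi\in L$, $A\in\AAA$ and $\varepsilon\in Fn(L,2;\mu)$ define
$$S_\xi=\big(\{\alpha:c(g_\xi(\alpha))=1\}\setm N_\xi\big)\cup F_\xi,$$
$$B(A,\varepsilon)=\{\alpha\in A:\ \forall\xi\in\dom\varepsilon\ \ (\alpha\in S_\xi\iff\varepsilon(\xi)=1)\}.$$
The sets $B(A,\varepsilon)$ form a clopen base for a topology on $\kappa$. It is $T_2$ because all the pairs $\langle\{\alpha,\beta\},\{\alpha\}\rangle$ were listed. It suffices to show that it represents $\overline I$.

First let $A\ne\emptyset$, $\varepsilon$, $N\in I$ and a condition $p$ be given. Pick $\alpha\in A$ outside $N$ and outside all $N_\xi$ with $\xi\in\dom\varepsilon$, such that the values $g_\xi(\alpha)$ for $\xi\in\dom p\cup\dom\varepsilon$ are distinct. Then $p\cup\{\langle g_\xi(\alpha),\varepsilon(\xi)\rangle:\xi\in\dom\varepsilon\}$ forces $\alpha\in B(A,\varepsilon)\setm N$. So non-empty basic sets are not in $\overline I$.

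Next suppose $p\Vdash\dot E\notin\overline I$. For a positive set of $\alpha$ there is $q_\alpha\le p$ forcing $\alpha\in\dot E$. As $2^{<\mu}<\kappa$, on a smaller positive set the order type of $\dom q_\alpha$ and the sequence of values of $q_\alpha$ do not depend on $\alpha$. Apply the second paragraph to the functions sending $\alpha$ to the $i$th member of $\dom q_\alpha$. We get a positive $E'$ and $\eta\in Fn(\kappa^+,2;\mu)$ with
$$q_\alpha=\{\langle g_\xi(\alpha),\eta(\xi)\rangle:\xi\in\dom\eta\}\quad\text{for all }\alpha\in E'.$$
For $\xi\in L$ the set of $\alpha$ with $g_\xi(\alpha)\in\dom p$ is null. Therefore $q=\eta\restriction\kappa$ extends $p$.

Put $\varepsilon=\eta\restriction L$ and choose a non-empty $A\in\AAA$ with $A\setm E'\in I$. Then pick $\zeta\in L\setm\dom\varepsilon$ with
$$N_\zeta=(A\setm E')\cup\bigcup\{N_\xi:\xi\in\dom\varepsilon\}\quad\text{and}\quad F_\zeta=\emptyset.$$
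If $q\subs c$ and $\alpha\in B(A,\varepsilon\cup\{\langle\zeta,1\rangle\})$, then $\alpha\notin N_\zeta$, so $\alpha\in E'$ and $q_\alpha\subs c$. Thus $q$ forces this non-empty basic set to be included in $\dot E$.
\end{proof}

Such spaces survive small forcing, by the L\'evy--Solovay argument.

\begin{lemma}\label{lm:small}
If $X$ is OHI and $|P|<\add(X)$, then $P$ forces that the old topology of $X$ is a base for an OHI topology with the same additivity.
\end{lemma}

\begin{proof}
Let $I=\NN(X)$. For a name $\dot E$ put $E_p=\{x:p\Vdash x\in\dot E\}$. The value of $\dot E$ is the union of the $E_p$ with $p$ in the generic filter. Either one of these has non-empty interior, or their union is included in $\bigcup\{E_p:p\in P,\ E_p\in I\}\in I$. So the new topology represents $\overline I$, which has the same additivity as $I$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{tm:main}
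Modulo a huge cardinal, each of the following is consistent with the existence of 0-dimensional $T_2$-spaces $\langle X_n:n<\omega\rangle$ such that $X_0\times\dots\times X_n$ is irresolvable for every $n$.
\begin{enumerate}[(i)]
\item $|X_0|=\aleph_0$ and $|X_n|=\aleph_{2n-1}$ for all $n\ge1$.
\item GCH holds and $|X_n|=\aleph_{2n}$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with the model of Theorem \ref{tm:EH}. Let $S=\{3,5,7,\dots\}$ in case (i) and $S=\{2,4,6,\dots\}$ in case (ii). Force with the full product $C$ of the posets $C_m=Fn(\omega_m,2;\omega_{m-1})$ for $m\in S$. This is an Easton product that preserves cardinals and GCH.

Fix $m\in S$. The product of the factors above $m$ is $\omega_{m+1}$-closed. So it adds no subsets of $\omega_m$ and preserves the hypotheses of Lemma \ref{lm:cohen} for $\kappa=\omega_m$. Forcing next with $C_m$ gives a 0-dimensional $T_2$ OHI space $Z_m$ with $|Z_m|=\add(Z_m)=\omega_m$. The product of the factors below $m$ has size less than $\omega_m$. By Lemma \ref{lm:small}, $Z_m$ keeps these properties in $V^C$.

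In case (ii), let $X_0$ be any countable irresolvable 0-dimensional $T_2$-space, and let $X_n=Z_{2n}$ for $n\ge 1$. Then
$$2^{|X_0\times\dots\times X_{n-1}|}=\aleph_{2n-1}<\add(X_n),$$
so Lemma \ref{lm:prod} and induction on $n$ finish the proof.

In case (i), $C$ is $\omega_2$-closed, so $V^C$ still has an $\omega_1$-dense $\sigma$-complete ideal on $\omega_1$. By Lemma \ref{lm:dense} and Theorem \ref{tm:w1}, a further ccc forcing of size $\omega_2$ adds 0-dimensional $T_2$-spaces $X_0$ and $X_1$, of sizes $\omega$ and $\omega_1$, with irresolvable product. For $n\ge2$ let $X_n=Z_{2n-1}$. By Lemma \ref{lm:small}, it remains OHI with additivity $\aleph_{2n-1}$. In the final model $2^{\aleph_k}=\aleph_{k+1}$ for all $k\ge1$, so for $n\ge2$
$$2^{|X_0\times\dots\times X_{n-1}|}=\aleph_{2n-2}<\add(X_n).$$
Again Lemma \ref{lm:prod} and induction apply.
\end{proof}

A subproduct of an irresolvable product is irresolvable, so all finite products of distinct $X_n$ are irresolvable. Together with Theorem \ref{tm:lower} and the remark following it, this shows that $\aleph_{2n-1}$ is the exact bound for $n+1$ factors, and that $\aleph_{2n}$ is the exact bound under GCH.

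We close with an application to the question of Ceder and Pearson \cite{CePe} whether a product with a maximally resolvable factor must be maximally resolvable. They proved that it is if the other factor has size at most $\omega_1$. In \cite{JSS}, counterexamples whose other factor has size $\aleph_\omega$, or size at most $2^{\omega_1}$, are obtained from a measurable cardinal. From our stronger assumption we get one of the least possible size.

\begin{corollary}
Modulo a huge cardinal, it is consistent with GCH that there is a 0-dimensional $T_2$-space $X$ with $|X|=\Delta(X)=\omega_2$ such that $X\times Y$ is not $\omega_1$-resolvable for any countable $Y$.
\end{corollary}

\begin{proof}
Let $X=Z_2$ from case (ii) above, so that $|X|=\add(X)=\omega_2$. Let $\{D_\alpha:\alpha<\omega_1\}$ be disjoint subsets of $X\times Y$. Each set $\{x\}\times Y$ misses some $D_{\alpha(x)}$. As $\add(X)>\omega_1$, the function $\alpha(x)$ takes a constant value $\alpha$ on a non-empty open $U\subs X$. Then $D_\alpha$ misses $U\times Y$, so it is not dense.
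\end{proof}

\end{document}
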